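\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=3cm]{geometry}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of additivity for the locally finite\\ and Lipschitz simplicial volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Strza\l{}kowski's theorem on the locally finite and Lipschitz simplicial volumes of manifolds glued along a compact amenable boundary component. The proof uses ordinary bounded cochains and treats both volumes at once. It also removes the original hypothesis on the boundary components that are not glued.
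\end{abstract}

\section{Introduction}

All manifolds in this paper are connected and oriented, and all chains are real. The (locally finite) simplicial volume of a manifold $M$, possibly non-compact and with boundary, is
\[
\|M,\partial M\|=\inf\{|c|_1 : c \text{ is a locally finite fundamental cycle of } (M,\partial M)\},
\]
where $|c|_1$ is the sum of the absolute values of the coefficients of $c$. If $M$ is Riemannian and the simplices of $c$ are required to have a common Lipschitz constant, one obtains the Lipschitz simplicial volume $\|M,\partial M\|_{\Lip}$. Both invariants go back to Gromov \cite{G}, and the second leads to degree theorems for non-compact manifolds \cite{LS}. For compact manifolds the basic gluing result is the following.

\begin{thm}[\cite{G,BBFIPP}]
Let $M_1$, $M_2$ be compact manifolds of dimension $n\geq2$, all of whose boundary components have amenable fundamental group. If $M$ is obtained by gluing them along a boundary component that is $\pi_1$-injective in both, then $\|M,\partial M\|=\|M_1,\partial M_1\|+\|M_2,\partial M_2\|$.
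\end{thm}

Kuessner \cite{Kue} stated a version in which the unglued boundary components are arbitrary. Capovilla \cite{Cap} pointed out that the argument needs conditions on higher homotopy groups, and proved this version for triangulated aspherical manifolds with aspherical $\pi_1$-injective boundary. In the non-compact setting, Heuer and L\"oh \cite{HL} computed the locally finite simplicial volume of infinite linear connected sums of closed manifolds. The general non-compact gluing theorem is due to Strza\l{}kowski \cite[Theorem 1.5]{Str}, and we know of no other proof of it. We prove it in the following form.

\begin{thm}\label{main}
Let $M_1$, $M_2$ be Riemannian $n$-manifolds with boundary, and let $f\colon N_1\to N_2$ be a homeomorphism between compact components $N_i\subset\partial M_i$. Put $M=M_1\cup_fM_2$, and let $N\subset M$ be the common image of $N_1$ and $N_2$.
\begin{enumerate}
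\item If the image of $\pi_1(N)$ in $\pi_1(M)$ is amenable, then
\[
\|M,\partial M\|\leq\|M_1,\partial M_1\|+\|M_2,\partial M_2\|.
\]
\item Equality holds if $n\geq2$, the group $\pi_1(N)$ is amenable and injects into $\pi_1(M_1)$ and $\pi_1(M_2)$, and $\pi_k(N)=0$ for $2\leq k\leq n-2$.
\end{enumerate}
If $f$ is bi-Lipschitz and $M$ carries the glued length metric, both statements hold for $\|\cdot\|_{\Lip}$ as well.
\end{thm}

In \cite{Str} the equality requires in addition that either $N$ is aspherical or the fundamental group of every component of $\partial M$ has amenable image in $\pi_1(M)$. Part (2) covers both cases. The restriction $n\geq2$ is implicit there, as equality fails for two intervals.

\begin{cor}
In dimension $n\geq3$ both volumes are additive under connected sums of manifolds with arbitrary, possibly empty, boundary.
\end{cor}

\begin{proof}
Let $M_i'$ be the summand $M_i$ minus an open ball. Apply Theorem \ref{main}(2) with $N=S^{n-1}$ to $M_1'\cup M_2'$ and to $M_i'\cup D^n$. The pair $(D^n,S^{n-1})$ has a Lipschitz self-map of degree $2$, so its volumes vanish.
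\end{proof}

The proof in \cite{Str} works with chains, in order to avoid the duality theory of non-compact manifolds. It uses multicomplexes and their automorphism groups, diffusion of chains, a local barycentric subdivision, an average over retractions, and a surgery on simplices based on transversality. We need none of these. The reason is that a \emph{fixed} cycle of finite norm only ever has to be changed by finite chains, and such changes are dual to ordinary bounded cocycles. What remains are two explicit operations on cocycles. The first makes a cocycle vanish on amenable subsets (Proposition \ref{amenable}). The second replaces a cochain by the midpoint of its supremum and infimum over simplices with a given boundary, and so disposes of $\pi_{n-1}(N)$ (Lemma \ref{midpoint}). The only outside inputs are the Hahn--Banach theorem, the amenability of abelian groups, and textbook topology.

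Several ideas are borrowed. The duality is Gromov's \cite{G}, applied to $\ell^1$-cycles as in L\"oh's work \cite{L}. The use of finite modifications for the Lipschitz case, and of retractions of the universal cover onto its pieces, comes from \cite{Str}. Labelling vertices by sets with amenable stabilisers, and summing alternating cocycles over the Bass--Serre tree, is the method of Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{BBFIPP}, following Gromov. Lemma \ref{cone} is Ivanov's theorem \cite{Iv}, of which we include a proof. Two things appear to be new. One is the midpoint construction. The other is the formula in Section \ref{sec:sub}, which labels only some vertices of a simplex and therefore leaves the unglued boundary untouched.

\subsection*{Organization of this work}
Section \ref{sec:prelim} reduces both volumes to bounded cocycles. Section \ref{sec:sub} treats amenable subsets and proves Theorem \ref{main}(1). Section \ref{sec:glue} deduces Theorem \ref{main}(2) from an extension property of cocycles, which is proved in Section \ref{sec:extend}.

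\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $C_*(X)$ for the finite singular chains of $X$ and $C_b^*(X)$ for the bounded cochains with the supremum norm. The subcomplex $C_b^*(X,Y)$ consists of the cochains that vanish on simplices in $Y$. A bounded cochain can be evaluated on any chain $c$ with $|c|_1<\infty$, and $(\delta\beta)(c)=\beta(\partial c)$. We identify cochains on a manifold with deck-invariant cochains on its universal cover. For an $n$-manifold $V$ we put
\[
\cZ(V)=\{\varphi\in C_b^n(V,\partial V):\delta\varphi=0,\ \|\varphi\|_\infty\leq1\}.
\]

A \emph{fundamental cycle} of $V$ is a locally finite $n$-chain whose boundary lies in $\partial V$ and which represents the orientation in $H_n(V,V\setminus\{x\})$ for one, and hence every, interior point $x$. In Theorem \ref{main} we orient $M_2$ so that $f$ reverses the boundary orientations.

A \emph{mean} on a set $S$ is a linear functional of norm $1$ on $\ell^\infty(S)$ that sends $1$ to $1$. A group is amenable if it has a left-invariant mean.

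\subsection{Admissible cycles}
From now on $v(V)$ denotes either $\|V,\partial V\|$ or $\|V,\partial V\|_{\Lip}$, where $V$ is one of $M_1$, $M_2$, $M$. The two cases differ only in this subsection.

\begin{defi}
A fundamental cycle $c$ is \emph{admissible} if $|c|_1<\infty$ and, in the Lipschitz case, all but finitely many of its simplices have a common Lipschitz constant.
\end{defi}

\begin{prop}\label{duality}
The number $v(V)$ is the infimum of $|c|_1$ over all admissible cycles, with $\inf\emptyset=\infty$. For every admissible cycle $c$ there is $\varphi\in\cZ(V)$ with $\varphi(c)\geq v(V)$.
\end{prop}

\begin{proof}
The first assertion needs proof only in the Lipschitz case. Both $V$ and $\partial V$ are locally bi-Lipschitz to convex Euclidean sets; along $N$ this follows from collars and the assumption on $f$. Hence, in either of them, a simplex $g$ with Lipschitz proper faces is homotopic relative to its boundary to a Lipschitz simplex. Indeed, after precomposition with a Lipschitz map collapsing a collar, $g$ is Lipschitz near the boundary. One then replaces $g$, in finitely many charts in turn, by $(1-\chi)g+\chi g'$, where $g'$ is a close Lipschitz approximation and $\chi$ is a Lipschitz cut-off function supported in the interior.

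Now let $c$ be admissible. By induction on dimension and homotopy extension, we homotope its simplices and their faces compatibly to Lipschitz simplices. We keep Lipschitz simplices fixed, and we keep simplices of $\partial V$ inside $\partial V$. Only finitely many simplices move. The result is a uniformly Lipschitz cycle of norm at most $|c|_1$, homologous to $c$ relative to $\partial V$ by the prism construction.

For the second assertion, consider the subspace $E=\partial C_{n+1}(V)+C_n(\partial V)$ of the Banach space of $\ell^1$-chains. Every element of $c+E$ is admissible, so $\operatorname{dist}(c,E)\geq v(V)$. The Hahn--Banach theorem gives a functional $\varphi$ of norm at most $1$ with $\varphi|_E=0$ and $\varphi(c)=\operatorname{dist}(c,E)$. This functional is an element of $\cZ(V)$.
\end{proof}

\begin{lemma}\label{split}
\leavevmode
\begin{enumerate}
\item If $c_i$ is an admissible cycle of $M_i$ for $i=1,2$, then $c_1+c_2-d$ is an admissible cycle of $M$ for some $d\in C_n(N)$.
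\item Every admissible cycle of $M$ has the form $c_1+c_2+\partial b$, where $c_i$ is an admissible cycle of $M_i$ and $b\in C_{n+1}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many simplices of a locally finite chain meet the compact set $N$. Each of the others lies in some $M_i$. It has the same Lipschitz constant in $M_i$ as in $M$, because $\Delta^n$ is convex and the metrics agree locally off $N$. So the Lipschitz condition is preserved in what follows.

(1) The parts of $\partial c_1$ and $\partial c_2$ lying in $N$ are finite cycles that represent opposite orientations of $N$. Choose $d$ whose boundary is their sum.

(2) Write the given cycle as $c=c'+c''$, where $c'$ is the finite sum of the terms meeting $N$. Then $\partial c'=\partial c-\partial c''$ lies in $C_*(M_1)+C_*(M_2)$. Since $N$ is bicollared, the quotient of $C_*(M)$ by this subcomplex is acyclic by excision. Hence $c'-\partial b\in C_n(M_1)+C_n(M_2)$ for a finite chain $b$. Sorting the terms of $c''$ gives $c-\partial b=c_1+c_2$ with $c_i$ in $M_i$. As $\partial c_1+\partial c_2=\partial c$ and $M_1\cap M_2=N$, the chain $\partial c_i$ lies in $\partial M_i$. Finally, $c_i$ and $c$ have the same local class at interior points of $M_i$.
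\end{proof}

\section{Amenable subsets and subadditivity}\label{sec:sub}

Amenability of fundamental groups enters only through the following proposition. The vertices of a singular simplex are counted with multiplicity.

\begin{prop}\label{amenable}
Let a group $G$ act on a simply connected space $X$. Let $\cB$ be a $G$-invariant family of pairwise disjoint subsets of $X$, each with amenable stabiliser. Let $\varphi\in C_b^n(X)$, $n\geq1$, be an invariant cocycle. Then there is an invariant $\beta\in C_b^{n-1}(X)$ such that
\begin{enumerate}
\item $\beta$ vanishes on simplices with no vertex in $\bigcup\cB$;
\item $\varphi+\delta\beta$ vanishes on simplices with two vertices in the same member of $\cB$;
\item $\|\varphi+\delta\beta\|_\infty\leq\|\varphi\|_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We may assume that $v(M_1)$ and $v(M_2)$ are finite. Let $c_i$ be an admissible cycle of $M_i$, let $c=c_1+c_2-d$ be as in Lemma \ref{split}, and choose $\varphi\in\cZ(M)$ with $\varphi(c)\geq v(M)$.

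Apply Proposition \ref{amenable} to the action of $\pi_1(M)$ on $\wt M$, with $\cB$ the set of components of the preimage of $N$. Their stabilisers are conjugate to the image of $\pi_1(N)$. The cochain $\beta$ vanishes on $\partial M$, and $\varphi'=\varphi+\delta\beta$ vanishes on $N$. Therefore
\[
v(M)\leq\varphi(c)=\varphi'(c)=\varphi'(c_1)+\varphi'(c_2)\leq|c_1|_1+|c_2|_1 .
\]
Now take the infimum over $c_1$ and $c_2$.
\end{proof}

\subsection{Averaged cones}
We augment the cochain complex by $C_b^{-1}(X)=\R$, regarded as the functions on the empty simplex, and by zero in lower degrees. The proof below is Ivanov's averaging over homotopy groups, written in terms of obstruction theory. The choice of representatives is as in Gromov's minimal complexes \cite{G}.

\begin{lemma}[Ivanov \cite{Iv}]\label{cone}
Let $X$ be simply connected and $n\geq0$. There are linear maps $h\colon C_b^k(X)\to C_b^{k-1}(X)$, $k\leq n+1$, of norm at most $1$, such that $\delta h+h\delta=\mathrm{id}$ in degrees at most $n$.
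\end{lemma}

\begin{proof}
Fix $x\in X$. A \emph{cone} over a $k$-simplex $\sigma$ is a $(k+1)$-simplex $\kappa$ with zeroth vertex $x$ and $\partial_0\kappa=\sigma$. Its face $\partial_{j+1}\kappa$ is a cone over $\partial_j\sigma$. It suffices to find, for $k\leq n$, means $\mu_\sigma$ on the sets of cones such that $\partial_{j+1}$ pushes $\mu_\sigma$ forward to $\mu_{\partial_j\sigma}$. Then $(hu)(\sigma)=\mu_\sigma(u)$ has the required properties.

Choose a representative in each homotopy class, relative to the boundary, of singular simplices. Let $L_m(\sigma)$ be the set of compatible systems of cones over the faces of $\sigma$ of dimension at most $m$ that consist of representatives and can be extended over the $(m+1)$-faces. Thus $L_{-1}(\sigma)$ is a point, and the elements of $L_n(\sigma)$ are cones over $\sigma$.

The extensions of an element of $L_{m-1}(\sigma)$ over the $m$-faces by representatives form a torsor under the simplicial cochain group $C^m(\Delta^k;\pi_{m+1}X)$. The obstruction to extending further over the $(m+1)$-faces is an $(m+1)$-cocycle on $\Delta^k$, hence a coboundary. Acting by a cochain $z$ changes it by $\pm\delta z$. So every fibre of $L_m(\sigma)\to L_{m-1}(\sigma)$ is non-empty and is a torsor under the abelian group of cocycles $Z^m(\Delta^k;\pi_{m+1}X)$.

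Take an invariant mean on $Z^m(\Delta^n;\pi_{m+1}X)$ and average it over the permutations of the vertices. Restriction of cocycles to a $k$-face is surjective, so this mean induces an invariant mean on $Z^m(\Delta^k;\pi_{m+1}X)$, independent of the face. These means define means on the fibres above, compatible with restriction to faces of $\sigma$. Averaging successively over the fibres of $L_n(\sigma)\to\dots\to L_{-1}(\sigma)$ defines $\mu_\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{amenable}}
We extend $\varphi$ to simplices that may have members of $\cB$ as formal vertices. Then we replace each vertex lying in some $B\in\cB$ by $B$ itself.

\begin{proof}
Let $h$ be as in Lemma \ref{cone}. For one $B$ in each orbit of $\cB$, let $(h_Bu)(\tau)$ be the average of $(ghg^{-1}u)(\tau)$ over $g$ in the stabiliser of $B$, taken with a left-invariant mean. Then $h_B$ has the properties of $h$ and commutes with the stabiliser, so we may put $h_{gB}=gh_Bg^{-1}$. Set
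\[
\varphi_{B_1\dots B_a}=h_{B_a}\cdots h_{B_1}\varphi\in C_b^{n-a}(X).
\]
Since $\delta\varphi=0$ and $\delta h_B=\mathrm{id}-h_B\delta$, induction on $a$ gives
\begin{equation}\label{eq:join}
\delta\varphi_{B_1\dots B_a}=\sum_{i=1}^a(-1)^{a-i}\varphi_{B_1\dots\widehat{B_i}\dots B_a}.
\end{equation}
Antisymmetrisation commutes with the alternating sum on the right. So \eqref{eq:join} also holds for
\[
A_{B_1\dots B_a}=\frac1{a!}\sum_{s\in\Sigma_a}\sgn(s)\,\varphi_{B_{s(1)}\dots B_{s(a)}} .
\]

For a singular $k$-simplex $\sigma$, define an alternating $n$-cochain $\Phi_\sigma$ on the full simplicial complex with vertex set $\cB\sqcup\{0,\dots,k\}$ by
\[
\Phi_\sigma(B_1,\dots,B_a,J)=A_{B_1\dots B_a}(\sigma|_J).
\]
Here $J$ is an increasing, possibly empty, list of $n+1-a$ elements of $\{0,\dots,k\}$, and $\sigma|_J$ is the corresponding face. These cochains are bounded by $\|\varphi\|_\infty$, and they are compatible with the $G$-action and with passing to faces of $\sigma$. They are cocycles, because for a list $J$ of length $n+2-a$ equation \eqref{eq:join} gives
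\[
\delta\Phi_\sigma(B_1,\dots,B_a,J)=\sum_{i=1}^a(-1)^{i-1}A_{B_1\dots\widehat{B_i}\dots B_a}(\sigma|_J)+(-1)^a\,\delta A_{B_1\dots B_a}(\sigma|_J)=0 .
\]

Given a singular simplex, put $\ell_j=B$ if its $j$-th vertex lies in $B\in\cB$, and $\ell_j=j$ if that vertex lies in no member of $\cB$. For $n$-simplices $\sigma$ and $(n-1)$-simplices $\tau$ define bounded invariant cochains by
\[
\varphi'(\sigma)=\Phi_\sigma(\ell_0,\dots,\ell_n),\qquad
\beta(\tau)=\sum_{j=0}^{n-1}(-1)^j\,\Phi_\tau(0,\dots,j,\ell_j,\dots,\ell_{n-1}).
\]
The sum defining $\beta$ is the usual prism operator $\Pi$ of the vertex map $j\mapsto\ell_j$. It satisfies
\[
(\partial\Pi+\Pi\partial)(0,\dots,n)=(\ell_0,\dots,\ell_n)-(0,\dots,n),
\]
as in \cite[proof of Theorem 2.10]{Hat}. Evaluating the cocycle $\Phi_\sigma$ on this identity gives $\delta\beta=\varphi'-\varphi$. Property (3) is now clear. Properties (1) and (2) hold because an alternating cochain vanishes on tuples with a repeated entry.
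\end{proof}

\section{Superadditivity I: gluing cocycles}\label{sec:glue}

From now on we assume the hypotheses of Theorem \ref{main}(2). By van Kampen's theorem, $\Gamma=\pi_1(M)$ is the amalgam of $\pi_1(M_1)$ and $\pi_1(M_2)$ over $\pi_1(N)$, so these three groups inject into $\Gamma$. The components of the preimage of $M_i$ in $\wt M$ are therefore universal covers of $M_i$. We call them \emph{chambers}. The components of the preimage of $N$ are universal covers of $N$, and we call them \emph{walls}. Chambers and walls are the vertices and edges of the Bass--Serre tree, and each wall cuts $\wt M$ into two halves.

Let $P$ be a chamber and $\Gamma_P$ its stabiliser. A \emph{branch at $P$} is a closed half $B$ of $\wt M$ that is bounded by a wall of $P$ and does not contain $P$. That wall is $B\cap P$. The branches at $P$ are pairwise disjoint, form a locally finite family, and cover $\wt M\setminus P$. Every other chamber lies in one of them. The stabiliser of a branch in $\Gamma_P$ is that of its wall, so it is amenable.

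\begin{prop}\label{extend}
Let $P$ be a chamber over $M_i$, and let $\varphi\in\cZ(M_i)$. There is a $\Gamma_P$-invariant cocycle in $C_b^n(\wt M)$, of norm at most $1$, whose restriction to $P$ is $\varphi+\delta\beta$ for some $\beta\in C_b^{n-1}(M_i,\partial M_i)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $c=c_1+c_2+\partial b$ be an admissible cycle of $M$, decomposed as in Lemma \ref{split}. By part (1) and Proposition \ref{duality}, it suffices to show that $|c|_1\geq v(M_1)+v(M_2)$. Choose $\varphi_i\in\cZ(M_i)$ with $\varphi_i(c_i)\geq v(M_i)$.

For each $i$ fix a chamber $P$ over $M_i$ and extend $\varphi_i$ by Proposition \ref{extend}. Then apply Proposition \ref{amenable} to the action of $\Gamma_P$ on $\wt M$ and the family of branches at $P$. We obtain a $\Gamma_P$-invariant cocycle $\theta_P\in C_b^n(\wt M)$ of norm at most $1$ such that
\begin{itemize}
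\item[(a)] $\theta_P$ vanishes on simplices with two vertices in the same branch at $P$;
\item[(b)] $\theta_P|_P=\varphi_i+\delta\beta_i$ for some $\beta_i\in C_b^{n-1}(M_i,\partial M_i\setminus N)$.
\end{itemize}
Define the cocycles of the remaining chambers by $\theta_{gP}=g\theta_P$ for $g\in\Gamma$.

On any $n$-simplex at most one of these cocycles is non-zero. Indeed, let $P\neq Q$ be chambers. The branch at $P$ containing $Q$ and the branch at $Q$ containing $P$ together cover $\wt M$. One of them contains two of the $n+1\geq3$ vertices, so (a) applies. Hence the sum over all chambers
\[
\theta=\sum_P\theta_P
\]
is a $\Gamma$-invariant cocycle of norm at most $1$. By (a) it agrees with $\theta_P$ on $P$. Thus $\theta|_{M_i}=\varphi_i+\delta\beta_i$, and in particular $\theta\in\cZ(M)$.

Both $\theta$ and $\varphi_i$ vanish on $N$, so $\beta_i|_N$ is a bounded cocycle. It is a coboundary, by Proposition \ref{amenable} in degree $n-1$ with $G=\pi_1(N)$, $X=\wt N$ and $\cB=\{\wt N\}$. So $\beta_i$ vanishes on the part of $\partial c_i$ lying in $N$, which is a cycle. It vanishes on the rest of $\partial c_i$ by (b). Therefore
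\[
|c|_1\geq\theta(c)=\theta(c_1)+\theta(c_2)=\varphi_1(c_1)+\varphi_2(c_2)\geq v(M_1)+v(M_2).\qedhere
\]
\end{proof}

\section{Superadditivity II: extending cocycles}\label{sec:extend}

It remains to prove Proposition \ref{extend}. We would like to pull $\varphi$ back along a retraction of $\wt M$ onto $P$. The hypothesis on the groups $\pi_k(N)$ provides one only up to dimension $n-1$.

\begin{lemma}\label{retract}
There is a $\Gamma_P$-equivariant map $r$ from the singular $k$-simplices of $\wt M$ to those of $P$, for $k\leq n-1$, which commutes with taking faces and fixes the simplices of $P$.
\end{lemma}

Thus an $n$-simplex of $\wt M$ determines a map $\partial\Delta^n\to P$, which need not extend over $\Delta^n$. The next lemma shows that this does no harm.

\begin{lemma}\label{midpoint}
Let a group $G$ act on a pair of spaces $(X,Y)$, and let $n\geq2$. Let $\psi\in C_b^{n-1}(X)$ be such that $\delta\psi$ is invariant, vanishes on $Y$, and has norm at most $1$. Then there is an invariant $\beta\in C_b^{n-1}(X,Y)$ such that $\bar\psi=\psi+\beta$ satisfies
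\[
\Bigl|\sum_{j=0}^n(-1)^j\bar\psi(\tau_j)\Bigr|\leq1
\]
whenever $\tau_0,\dots,\tau_n$ are the faces of a continuous map $\partial\Delta^n\to X$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{extend}]
By Lemma \ref{cone}, $\varphi=\delta\psi$ on $P$ for a bounded cochain $\psi$. Apply Lemma \ref{midpoint} to the action of $\Gamma_P$ on $(P,\partial P)$, and put $\omega=\delta(\bar\psi\circ r)$. This is a cocycle on $\wt M$ of norm at most $1$, and its restriction to $P$ is $\varphi+\delta\beta$. For $g\in\Gamma_P$, the cochain $g\bar\psi-\bar\psi$ is a bounded cocycle on $P$, hence a coboundary $\delta\eta$ by Lemma \ref{cone}. So $g\omega-\omega=\delta\delta(\eta\circ r)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{retract}]
Each wall $W$ is an $(n-2)$-connected manifold. Hence, for $k\leq n-1$, every map from a closed subset of $\Delta^k$ to $W$ extends to $\Delta^k$. Indeed, it extends to a neighbourhood because $W$ is an absolute neighbourhood retract. It is then defined on a subcomplex of a fine subdivision that contains the closed set, and we continue cell by cell.

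We construct $r\tau$ by induction on $k=\dim\tau$. We require that $r\tau=\tau$ on $\tau^{-1}(P)$, and that $r\tau$ maps $\tau^{-1}(B)$ into the wall $B\cap P$ for every branch $B$ at $P$. The faces and the first requirement prescribe $r\tau$ consistently on the closed set $F=\partial\Delta^k\cup\tau^{-1}(P)$. For each of the finitely many branches $B$ met by $\tau$, extend the prescribed map $F\cap\tau^{-1}(B)\to B\cap P$ over $\tau^{-1}(B)$. These extensions fit together to give $r\tau$. Since $\Gamma_P$ acts freely on simplices, we can do this for one simplex in each orbit and translate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{midpoint}]
Call two $(n-1)$-simplices \emph{parallel} if they agree on $\partial\Delta^{n-1}$. On any space, a bounded $(n-1)$-cocycle takes equal values on parallel simplices. Indeed, their difference is the image of a cycle on $S^{n-1}$, and bounded cocycles vanish on this cycle because $S^{n-1}$ has self-maps of arbitrarily large degree.

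Call $\tau$ \emph{peripheral} if it is parallel to a simplex in $Y$. In that case let $S(\tau)$ be the set of simplices in $Y$ parallel to $\tau$. Otherwise let $S(\tau)$ be the set of all simplices parallel to $\tau$. Put
\[
\bar\psi(\tau)=\frac12\Bigl(\sup_{S(\tau)}\psi+\inf_{S(\tau)}\psi\Bigr),\qquad
\rho(\tau)=\frac12\Bigl(\sup_{S(\tau)}\psi-\inf_{S(\tau)}\psi\Bigr),\qquad
\beta=\bar\psi-\psi .
\]
Since $\psi|_Y$ is a bounded cocycle, $\psi$ is constant on $S(\tau)$ when $\tau$ is peripheral. In particular $\beta$ vanishes on $Y$. For $g\in G$ we have $S(g\tau)=gS(\tau)$, and the bounded cocycle $\tau\mapsto\psi(g\tau)-\psi(\tau)$ is constant on parallel classes. Hence $\bar\psi(g\tau)-\bar\psi(\tau)=\psi(g\tau)-\psi(\tau)$, which means that $\beta$ is invariant.

Let $T=\sum_j(-1)^j\bar\psi(\tau_j)$. Given an index $l$, any choice of $\tau_j'\in S(\tau_j)$ for $j\neq l$ defines a map on the horn formed by the faces of $\Delta^n$ other than the $l$-th. Composing it with a retraction of $\Delta^n$ onto the horn gives an $n$-simplex $\sigma$ whose $l$-th face is parallel to $\tau_l$.

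Suppose first that, for some $l$, all $\tau_j$ with $j\neq l$ are peripheral. Then $\sigma$ lies in $Y$. So $\tau_l$ is peripheral too, and $T=\delta\psi(\sigma)=0$.

Otherwise at least two faces are not peripheral. Among the non-peripheral faces let $\tau_l$ have the least value of $\rho$. Then $\partial_l\sigma\in S(\tau_l)$ for every choice of the $\tau_j'$. Letting each $(-1)^j\psi(\tau_j')$ approach its supremum in the inequality $\delta\psi(\sigma)\leq1$, we get
\[
1\geq T+\sum_{j\neq l}\rho(\tau_j)-\rho(\tau_l)\geq T .
\]
The same argument for $-\psi$ gives $-T\leq1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
One cannot treat the unglued boundary as a negligible amenable subset merely because its fundamental group has amenable image. Let $V$ be a compact simply connected $4$-manifold whose boundary is a hyperbolic $3$-manifold. It has a fundamental cycle with all edges in $\partial V$, yet $\|V,\partial V\|\geq\|\partial V\|/5>0$. So the estimate of \cite[Proposition 3.3]{Str} needs a further hypothesis when the amenable set lies in the boundary, as it does in \cite[Lemma 5.2]{Str}. The proof above is not affected, since Lemma \ref{midpoint} assumes nothing about $Y$.
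\end{remark}

\end{document}
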